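# Stable and anomalous Gaussian fluctuations of the stochastic heat equation with Lévy noise in dimensions $d\ge2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fluctuations of spatial averages of the stochastic heat equation with light-tailed Lévy white noise in every dimension $d\ge2$, where the solution has infinite variance. For the parabolic Anderson model the limit is $(1+2/d)$-stable if $d\ge3$ and Gaussian if $d=2$. In both cases the normalisation is not a power, and the limits at distinct times are independent. We also prove that the solution has a regularly varying tail. For coefficients growing like $|u|^\gamma$ with $\gamma<1$, the limit changes from Gaussian to stable at $\gamma=\frac12+\frac1d$.

## 1. Introduction

### 1.1 Setting

Let $d\ge2$, $\alpha=1+2/d$ and $\mathbb R_0=\mathbb R\setminus\{0\}$. Let $N$ be a Poisson random measure on $\mathbb R_+\times\mathbb R^d\times\mathbb R_0$ with intensity $\mathfrak m=ds\,dy\,\nu(dz)$, where $\nu\ne0$. Put $\hat N=N-\mathfrak m$, $L(ds,dy)=\int z\,\hat N(ds,dy,dz)$ and $m_r=\int|z|^r\nu(dz)$. We assume
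$$m_{p_0}+m_{q_0}<\infty\quad\text{for some }1<p_0<\alpha<q_0.\tag{1}$$
Standard Poisson noise, $\nu=\delta_1$, is an example.

Let $\sigma$ be Lipschitz and $G_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$. We study $\partial_tu=\frac12\Delta u+\sigma(u)\dot L$ with $u(0,\cdot)=1$, that is,
$$u(t,x)=1+\int_0^t\!\!\int G_{t-s}(x-y)\,\sigma(u(s,y))\,L(ds,dy).\tag{2}$$
With $\theta_r=\frac d2(\alpha-r)$ and $c_r=m_r\,r^{-d/2}(2\pi)^{\theta_r-1}$,
$$\iint|zG_\tau(y)|^r\,\nu(dz)\,dy=c_r\tau^{\theta_r-1}.\tag{3}$$
For $p_0\le r<\alpha$, the Picard iterates converge in $L^r$, uniformly on $[0,T]\times\mathbb R^d$, to the unique $L^r$-bounded solution [7, 11]. This solution is stationary in $x$. We consider
$$F_R(t,f)=\int f(x/R)\,(u(t,x)-1)\,dx,\qquad f\in L^1\cap L^\infty(\mathbb R^d),\quad R\to\infty .$$

### 1.2 Previous results

Huang, Nualart and Viitasaari [6] proved a central limit theorem for $F_R$ with Gaussian noise. For multiplicative Lévy white noise, the results I know of all concern $d=1$, finite variance and Gaussian limits:

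- Balan and Zheng treated the linear [1] and nonlinear [2] wave equation. Li and Milesis [5] weakened their assumptions.
- Balan, Le Gall and Wang [3] treated (2) with $\sigma(x)=x$. Le Gall and Wang [4] treated Lipschitz $\sigma$.

For $d\ge2$ the variance is infinite, and these methods do not apply. Balan and Zheng point out this obstacle in [1, Remark 1.2].

For $\sigma(x)=x$ and positive jumps, Chong and Kevei [8] bounded $P(u(t,0)>b)$ above and below by expressions of the form $b^{-\alpha}\exp(C\log b\,\log\log\log b/\log\log b)$, with different constants $C$. Such bounds do not give regular variation, which they obtained for additive noise [9]. Moment growth was studied in [7, 10].

### 1.3 New results

For $1<\beta<2$, define the stable exponent
$$S_\beta(\zeta)=\int_0^\infty(e^{i\zeta x}-1-i\zeta x)\,\beta x^{-\beta-1}dx .$$
The *linear case* means that $\sigma(x)=x$ and $\nu((0,\infty))>0$.

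**Theorem 1.** *In the linear case, for each $t>0$ there is $b_R=b_R(t)\to\infty$ such that*
$$R^d\!\int_0^t\!P(|u(s,0)|>b_R)\,ds\to1\ \ (d\ge3),\qquad \frac{R^2}{b_R^2}\int_0^t\!E[u(s,0)^2\wedge b_R^2]\,ds\to1\ \ (d=2).\tag{4}$$
*It satisfies*
$$b_R(t)=R^{d/\alpha}\exp\Big[\Big(\frac2{\alpha^2}+o(1)\Big)\frac{\log R\,\log\log\log R}{\log\log R}\Big].\tag{5}$$
*The finite-dimensional distributions of $(F_R(t,f)/b_R(t))_{t,f}$ converge to those of $(Z_t(f))_{t,f}$. Here the $Z_t$, $t>0$, are independent white noises with $Ee^{iZ_t(f)}=\exp\int\psi(f(x))\,dx$, and*

- *$\psi(\zeta)=-m_2\zeta^2/2$ if $d=2$;*
- *$\psi=m_\alpha S_\alpha$ if $d\ge3$ and $\nu((-\infty,0))=0$;*
- *$\psi=m_\alpha\operatorname{Re}S_\alpha$ if $d\ge3$ and $\nu((-\infty,0))>0$.*

In particular, for $d\ge3$ no normalisation gives a nondegenerate Gaussian limit, even when the jumps are bounded.

**Theorem 2.** *In the linear case, put $\lambda(r)=(c_r\Gamma(\theta_r))^{1/\theta_r}$. There is $c>0$ such that, for every $t>0$,*
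$$\log E|u(t,0)|^r=t\lambda(r)+O(\lambda(r)^{1-c})\qquad(r\uparrow\alpha).\tag{6}$$
*The function $b\mapsto P(|u(t,0)|>b)$ is regularly varying with index $-\alpha$, and*
$$P(|u(t,0)|>b)=b^{-\alpha}\exp\Big[\Big(\frac2d+o(1)\Big)\frac{\log b\,\log\log\log b}{\log\log b}\Big].\tag{7}$$

The *sublinear case* means that $\sigma(x)/|x|^\gamma\to a_\pm\in\mathbb R$ as $x\to\pm\infty$ for some $\gamma\in(0,1)$, and that $q_0>\beta:=\min(2,\alpha/\gamma)$. In this case put
$$k_\pm=v_d\int_0^t\!\!\int E\,\big(z\sigma(u(s,0))\big)_\pm^\alpha\,\nu(dz)\,ds,\qquad v_d=\mathrm{Leb}\{(\tau,y):G_\tau(y)>1\}.$$

**Theorem 3.** *In the sublinear case, define $b_R$ and $\psi_t$ as follows.*

| Range | $b_R$ | $\psi_t(\zeta)$ |
|---|---|---|
| $\gamma<\alpha/2$ | $R^{d/2}$ | $-\frac12m_2\zeta^2\int_0^tE\,\sigma(u(s,0))^2ds$ |
| $\gamma=\alpha/2$ | $(dR^d\log R)^{1/2}$ | $-\frac12m_2\zeta^2(k_+a_+^2+k_-a_-^2)$ |
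| $\gamma>\alpha/2$ | $R^{d/\beta}$ | $\sum_\pm k_\pm\int S_\beta(\zeta a_\pm z)\,\nu(dz)$ |

*Then $F_R(t,f)/b_R\to Z_t(f)$ in finite-dimensional distributions. The limit is linear in $f$, has independent increments in $t$, and satisfies $Ee^{iZ_t(f)}=\exp\int\psi_t(f(x))\,dx$.*

These limits are nondegenerate if $\sigma(1)\ne0$ and, in the last two rows, $a_+a_-\neq0$. Indeed, if $\sigma(u)=0$ almost everywhere up to time $t$, then $u\equiv1$ there, so $\sigma(1)=0$.

We do not obtain rates of convergence, and we do not treat nonlinear $\sigma$ of exactly linear growth.

### 1.4 Method

We start from the idea of Balan and Zheng [2]. They write $F_R$ as an Itô integral and bound the first Malliavin derivative of $u$ by the Green function. The Poincaré inequality then shows that the random variance concentrates.

Here there is no variance. We apply their argument to bounded functions of $u/b$ and show that the entire jump compensator of the Itô integral concentrates. This requires a one-jump approximation at high levels $b$ (Lemma 6) and, in the linear case, a ratio limit theorem for the resulting renewal equation (Section 4).

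## 2. Basic estimates

In the linear case set $\gamma=1$, $a_\pm=\pm1$ and $\beta=\alpha$. Put $q_1=\min(q_0,2)$. Fix $p,q$ so close to $\alpha$ that
$$p_0<p<\alpha<q<q_0,\qquad q\le2p-1,\qquad \gamma q<\alpha\ \text{ if }\gamma<1,\qquad q<\gamma q_1\ \text{ if }\beta<2.\tag{8}$$
Put $\kappa=\theta_p\in(0,1)$. All times lie in a fixed interval $[0,T]$, and constants may depend on $T$. For predictable $V$ and $1\le r\le2$, the Burkholder–Davis–Gundy inequality gives
$$E\Big|\int V\,d\hat N\Big|^r\le C\,E\int|V|^r\,d\mathfrak m.\tag{9}$$

### 2.1 Covariances

Let $D_\xi F=F(N+\delta_\xi)-F(N)$. We use the Poincaré inequality
$$|\mathrm{Cov}(F,F')|\le\int\|D_\xi F\|_2\,\|D_\xi F'\|_2\,\mathfrak m(d\xi),$$
valid for $F,F'\in L^2$ with $DF,DF'\in L^2(P\otimes\mathfrak m)$; see [2, §2.2] and [12, Ch. 20].

**Lemma 4.** *If $h$ is Lipschitz and $|h|\le1$, then*
$$|\mathrm{Cov}(h(u(t,x)),h(u(t,x')))|\le C\,\mathrm{Lip}(h)^p\,e^{-|x-x'|^2/8T}.\tag{10}$$

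*Proof.* We first prove the analogue of the key estimate of [2]: for almost every $\xi=(s,y,z)$,
$$E|D_\xi u(t,x)|^p\le C|z|^pG_{t-s}(x-y)^p\,1_{s<t}.$$
By the Mecke formula, a property that holds almost surely for $N$ holds for $N+\delta_\xi$, $P\otimes\mathfrak m$-almost everywhere. Hence $D$ commutes with almost sure limits.

For predictable $V$ supported on a set of finite $\mathfrak m$-measure, we have pathwise
$$D_\xi\int V\,d\hat N=V(\xi)+\int D_\xi V\,d\hat N.$$
By truncation and (9), this remains true whenever $V$, and $D_\xi V$ for almost every $\xi$, belong to $L^p(P\otimes\mathfrak m)$.

Let $u_n$ be the Picard iterates and $e_n=E|D_\xi u_n|^p$, so $e_0=0$. Since $|D_\xi\sigma(u_n)|\le \mathrm{Lip}(\sigma)|D_\xi u_n|$, induction gives
$$e_{n+1}(t,x)\le C|z|^pG^p_{t-s}(x-y)+C\int_s^t\!\!\int G^p_{t-s'}(x-y')\,e_n(s',y')\,dy'ds'.$$
Now $G_\tau^p=C\tau^{\kappa-1}G_{\tau/p}$. The $j$-fold space-time convolution of $G^p$ is therefore at most $C^jG^p/\Gamma(j\kappa)$. Summing over $j$ and using Fatou's lemma along a subsequence proves the estimate.

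Next, $|D_\xi h(u)|^2\le2^{2-p}\,\mathrm{Lip}(h)^p|D_\xi u|^p$. The Poincaré inequality, (3) and the identity
$$G_\tau(x-y)\,G_\tau(x'-y)=e^{-|x-x'|^2/4\tau}\,G_\tau\big(\tfrac{x+x'}2-y\big)^2$$
give (10). ∎

Consequently, if $U$ is a box and $\int_0^tE|h(u(s,0))|\,ds<\infty$, then
$$R^{-d}\int_0^t\!\!\int_{RU}h(u(s,x))\,dx\,ds\to|U|\int_0^tEh(u(s,0))\,ds\quad\text{in }L^1.\tag{11}$$
This follows from (10) for bounded Lipschitz $h$, and in general by density and stationarity.

### 2.2 The one-jump approximation

Put $\phi(x)=(|x|^{-p}+|x|^{-q})^{-1}\asymp|x|^p\wedge|x|^q$. Then
$$(|\rho|^p\wedge|\rho|^q)\,\phi(x)\le\phi(\rho x)\le(|\rho|^p\vee|\rho|^q)\,\phi(x).\tag{12}$$
Also $\phi\asymp\chi^p$ for the convex function $\chi(x)=\int_0^{|x|}\phi(y)^{1/p}\,dy/y$. So Jensen's inequality and Doob's maximal inequality hold for $\phi$ up to constants.

For $\varphi=\phi$, or $\varphi=|x|^r$ with $p\le r<\alpha$, let $\mathcal C_\varphi$ be the set of $g\in C^1(\mathbb R)\cap C^2(\mathbb R_0)$ such that $|x^jg^{(j)}(x)|\le C_g\varphi(x)$ for $j=0,1,2$. This set contains $\varphi$ and $C_c^2(\mathbb R_0)$. Put
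$$\mathcal E_g(x,h)=g(x+h)-g(x)-g'(x)h-g(h).$$

**Lemma 5.** *For $g\in\mathcal C_\varphi$ and real $x,\rho,v$,*
$$|\mathcal E_g(x,\rho v)|\le C\,C_g\,|\rho|^p\,(\varphi(x)+\varphi(v)),$$
*where $C$ depends only on $p$ and $q$.*

*Proof.* We may take $C_g=1$ and $x,v\neq0$. The function $\varphi$ satisfies (12), and therefore
$$\varphi(x)\,|v/x|^e\le\varphi(x)+\varphi(v)\qquad(0\le e\le p).\tag{13}$$
Let $h=\rho v$. If $|h|\le2|x|$, then $|\mathcal E_g|\le C\varphi(x)|h/x|^p$. For $|h|\le|x|/2$ this follows from Taylor's formula and (12), and otherwise each term is at most $C\varphi(x)$. Now apply (13).

If $|h|>2|x|$, then
$$|\mathcal E_g|\le|g(x+h)-g(h)|+C\varphi(x)|h/x|\le C\varphi(h)\,|x/h|^{p-1}.$$
For $|\rho|\le1$ this is at most $C\varphi(h)\le C|\rho|^p\varphi(v)$. For $|\rho|>1$ it is at most $C|\rho|^{q-p+1}\varphi(v)|x/v|^{p-1}$. We conclude by (13) and $q-p+1\le p$. ∎

For $b\ne0$, write
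$$H_g(t,b)=Eg(u(t,0)/b),\qquad H=H_\phi,\qquad \bar H_g(t,b)=\int_0^tH_g(s,b)\,ds,\qquad \bar H=\bar H_\phi,$$
$$H^\sigma(t,b)=E\phi(\sigma(u(t,0))/b),\qquad \Phi(t,b)=\phi(1/b),\qquad JF(t,b)=\int_0^t\tau^{\kappa-1}F(t-\tau,b)\,d\tau.$$
The following sum applies $g$ to the contribution of each atom separately:
$$\Sigma_g(t,x,b)=\int_{s<t}g\big(zG_{t-s}(x-y)\,\sigma(u(s,y))/b\big)\,N(ds,dy,dz).$$

**Lemma 6.** *Let $g\in\mathcal C_\phi$ and $\eta>0$. For $a\in(0,1]$ put $\mathcal S=a^p[JH(t,b)+JH^\sigma(t,ab)]$. Then, uniformly in $t,x,b,a$,*
$$|H_g(t,b)-E\Sigma_g(t,x,b)|\le C(\phi(1/b)+\mathcal S),\tag{14}$$
$$E|g(u(t,x)/b)-\Sigma_g(t,x,b)|\le\eta H(t,b)+C_\eta(\phi(1/b)+\mathcal S).\tag{15}$$

*Proof.* Let $M_s=E[u(t,x)\mid\mathcal F_s]/b$. For $s<t$, stochastic Fubini gives $bM_s=(G_{t-s}*u(s,\cdot))(x)$. Hence $E\phi(M_s)\le CH(s,b)$. Itô's formula reads
$$g(M_t)-\Sigma_g=g(1/b)+\int_0^tg'(M_{s-})\,dM_s+\sum_{s\le t}\mathcal E_g(M_{s-},\Delta M_s).\tag{16}$$
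It applies to our $g$ by mollification, because $g'$ is $(p-1)$-Hölder and $E\sum|\Delta M_s|^p<\infty$.

At an atom $(s,y,z)$, write $\Delta M_s=\rho v$ with $\rho=azG_{t-s}(x-y)$ and $v=\sigma(u(s,y))/(ab)$. By (3), the sum over atoms
$$Y=\sum|\rho|^p\,(\phi(M_{s-})+\phi(v))$$
has $EY\le C\mathcal S$. By Lemma 5, the last term of (16) is at most $CY$ in absolute value.

By (13),
$$|g'(M_{s-})\Delta M_s|^p\le C\phi(M_{s-})^{p-1}\,|\rho|^p\,(\phi(M_{s-})+\phi(v)).$$
Davis's inequality and $\|\cdot\|_{\ell^2}\le\|\cdot\|_{\ell^p}$, followed by the inequalities of Hölder and Doob, give
$$E\sup_{s\le t}\Big|\int_0^sg'(M_-)\,dM\Big|\le C\,E\Big[\sup_s\phi(M_s)^{1-1/p}\,Y^{1/p}\Big]\le C\,H(t,b)^{1-1/p}\,\mathcal S^{1/p}.$$
Young's inequality now gives (15). The stochastic integral has mean zero, which gives (14). ∎

## 3. The occupation law

Fix $t>0$. In the sublinear case put $\Pi(b)=b^{-\alpha}$. In the linear case put
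$$\Pi(b)=\int_0^tP(|u(s,0)|>b)\,ds,$$
and let $(k_+,k_-)$ be $(1,0)$ if $\nu((-\infty,0))=0$ and $(\frac12,\frac12)$ otherwise. Define
$$\mu(g)=\sum_\pm k_\pm\int_0^\infty g(\pm x)\,\alpha x^{-\alpha-1}dx,\qquad A(t,b,U)=\int_0^t\!\!\int_Ug(u(s,x)/b)\,dx\,ds.$$

**Proposition 7.** *The function $\Pi$ is regularly varying with index $-\alpha$. For $b\ge1$ we have $b^{-\alpha}+\bar H(t,b)\le C\Pi(b)$. For every box $U$ and every $g\in C_c^2(\mathbb R_0)$,*
$$\varepsilon(R,b):=\frac{E\big|A(t,b,RU)-|U|R^d\Pi(b)\mu(g)\big|}{1+R^d\Pi(b)}$$
*is bounded for $R,b\ge1$ and tends to $0$ as $\min(R,b)\to\infty$.*

Boundedness of $\varepsilon$ follows from $\bar H\le C\Pi$. In both cases we use the identity $\int_0^t\int_U\Sigma_g\,dx\,ds=\int W\,dN$, where
$$W(s,w,z)=1_{s<t}\int_0^{t-s}\!\!\int1_U(w+y)\,g\big(zG_\tau(y)\,\sigma(u(s,w))/b\big)\,dy\,d\tau.\tag{17}$$

*Proof in the sublinear case.* The scaling $G_{b^{-2/d}\tau}(b^{-1/d}y)=bG_\tau(y)$ shows that, for $|g|\le C\phi$,
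$$\hat g(m):=\int_0^\infty\!\!\int g(mG_\tau(y))\,dy\,d\tau=v_d|m|^\alpha\int_0^\infty g(x\operatorname{sgn}m)\,\alpha x^{-\alpha-1}dx.$$
Since $\gamma q<\alpha$, the field $\sigma(u)$ is bounded in $L^q$. Hence $H^\sigma(s,b)\le Cb^{-q}$ and, by (12), $E\Sigma_\phi\le C\hat\phi(1/b)\le Cb^{-\alpha}$.

For $b\ge1$, (14) gives $H\le Cb^{-\alpha}+CJH$. Gronwall's lemma for integrable kernels yields $H\le Cb^{-\alpha}$. The right side of (15) is therefore at most
$$Cb^{-\alpha}\big[\eta+C_\eta(a^p+a^{p-q}b^{\alpha-q})\big].$$
Let $b\to\infty$, then $a\to0$, then $\eta\to0$. With $RU$ in place of $U$ in (17), we obtain
$$E\Big|A(t,b,RU)-\int W\,dN\Big|=o(R^db^{-\alpha}).$$

Let $W_0(s,w,z)=1_{s<t}\,1_{RU}(w)\,\hat g(z\sigma(u(s,w)))$. By the same scaling and stationarity, $R^{-d}E\int|b^\alpha W-W_0|\,d\mathfrak m$ is at most
$$\int_{s<t}E\big|g\big(zG_\tau(y)\sigma(u(s,0))\big)\big|\,\Big[\big|U\triangle\big(U-\tfrac{y}{Rb^{1/d}}\big)\big|+|U|\,1_{\tau>b^{2/d}(t-s)}\Big]\,\nu(dz)\,dy\,d\tau\,ds.$$
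This tends to $0$ by dominated convergence. Next, $R^{-d}\int W_0\,d\hat N\to0$ in $L^1$ by (9) with $r=q/\alpha$. Finally, $R^{-d}\int W_0\,d\mathfrak m\to|U|\mu(g)$ in $L^1$ by (11). ∎

## 4. The linear case: moments and tails

Throughout Sections 4 and 5 we are in the linear case.

### 4.1 Moments near the critical exponent

Write $\theta=\theta_r$ and $\lambda=\lambda(r)$. The function $c_r\Gamma(1+\theta_r)$ is smooth and positive near $r=\alpha$. Hence, as $r\uparrow\alpha$,
$$\log\lambda\sim\frac{\log(1/\theta)}\theta,\qquad(\log\lambda)'\sim\frac d2\,\frac{\log(1/\theta)}{\theta^2},\qquad(\log\lambda)''=O\Big(\frac{\log(1/\theta)}{\theta^3}\Big).\tag{18}$$
In particular $1/\theta=\lambda^{o(1)}$, and $\lambda'$ and $\lambda''$ are positive and of size $\lambda^{1+o(1)}$.

**Lemma 8.** *Let $y_r(t)=E|u(t,0)|^r$. For $r<\alpha$ close to $\alpha$ and all $t\le T$,*
$$|\log y_r(t)-\lambda t|\le C\lambda^{1-\kappa/2}.$$

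*Proof.* Take expectations in Itô's formula (16) with $g=|x|^r$ and $b=1$. The stochastic integral has mean zero because $M$ is bounded in $L^r$. Thus $y_r(t)=1+\int_0^te(t,\tau)\,d\tau$, where
$$e(t,\tau)=\iint E\big[g(M_{t-\tau}+h)-g(M_{t-\tau})-g'(M_{t-\tau})h\big]\,\nu(dz)\,dy$$
and $h=zG_\tau(x-y)u(t-\tau,y)$. By convexity, $e\ge0$. Lemma 5, (3) and $E|M_s|^r\le y_r(s)$ give
$$j_-(\tau)\,y_r(t-\tau)\le e(t,\tau)\le j_+(\tau)\,y_r(t-\tau),\qquad j_\pm(\tau)=(c_r\tau^{\theta-1}\pm C_0\tau^{\kappa-1})_+,$$
with $C_0$ independent of $r$.

Put $\epsilon=\lambda^{-\kappa/2}$ and $\lambda_\pm=(1\pm\epsilon)\lambda$, and note that $\epsilon=o(\theta)$. By the definition of $\lambda$,
$$\int_0^\infty j_+(\tau)e^{-\lambda_+\tau}d\tau=(1+\epsilon)^{-\theta}+O(\epsilon^2)\le1-\theta\epsilon/2.$$
Therefore $\sup_{t\le T}e^{-\lambda_+t}y_r(t)\le2/(\theta\epsilon)$, which gives the upper bound.

With $t_0=\lambda^{-1/2}$, we similarly have
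$$\int_0^{t_0}j_-(\tau)e^{-\lambda_-\tau}d\tau\ge(1-\epsilon)^{-\theta}-O(\epsilon^2)\ge1.$$
The function $w(t)=(e^{\lambda_-(t-t_0)}-y_r(t))_+$ vanishes on $[0,t_0]$, since $y_r\ge1$. By the last display it satisfies $w(t)\le\int_0^tj_-(\tau)w(t-\tau)\,d\tau$. Gronwall's lemma gives $w=0$, which is the lower bound. ∎

This proves (6). From now on $\mathcal H_g$ denotes either $H_g$ or $\bar H_g$, and $\mathcal H=\mathcal H_\phi$. In asymptotic statements, $t>0$ is fixed, $b\to+\infty$ and $\ell=\log b$.

**Lemma 9.** *We have*
$$\log\big(b^\alpha\mathcal H(t,b)\big)\sim\frac2d\,\frac{\ell\log\log\ell}{\log\ell}.\tag{19}$$
*Moreover, with $\delta=\ell^{-\kappa/6}$ and any fixed $n$,*
$$\sup_{s\le t-\delta}\mathcal H(s,b)=O(\ell^{-n})\,\mathcal H(t,b).\tag{20}$$

*Proof.* Choose $r$ near $\alpha$ with $t\lambda'(r)=\ell$. Then $\lambda=\ell^{1+o(1)}$. Since $\phi\le|x|^r$, Lemma 8 gives
$$\log H(s,b)\le-r\ell+\lambda s+C\lambda^{1-\kappa/2}\qquad(s\le t).\tag{21}$$

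For the lower bound we use exponential tilting. Let $s\in[t-1/\lambda,t]$, $d\tilde P=|u(s,0)|^r\,dP/y_r(s)$ and $X=\log|u(s,0)/b|$. Put $h=\lambda^{-\kappa/4}$. By (18), $r+h<\alpha$ and $\lambda(r\pm h)\sim\lambda$. Lemma 8 gives
$$\log\tilde Ee^{\pm hX}=t\big[\lambda(r\pm h)-\lambda(r)\mp h\lambda'(r)\big]+O(\lambda^{1-\kappa/2})\le\lambda^{1-\kappa/2+o(1)}.$$
With $w=\lambda^{1-\kappa/5}$, Markov's inequality yields $\tilde P(|X|\le w)\ge\frac12$.

Since $q-p<1$, we have $\phi(x)\ge\frac12|x|^re^{-|\log|x||}$. Hence $H(s,b)\ge\frac14e^{-w}b^{-r}y_r(s)$. Together with (21), this gives, for both choices of $\mathcal H$,
$$\log\mathcal H(t,b)=-r\ell+\lambda t+O(\lambda^{1-\kappa/5}).$$
Comparison with (21) proves (20), because $\lambda\delta=\lambda^{1-\kappa/6+o(1)}$.

Finally, $(\alpha-r)\ell=2\theta\ell/d$. By (18), $\lambda t=\ell/(\log\lambda)'=o(\theta\ell)$ and $\theta\sim\log\log\ell/\log\ell$. This proves (19). ∎

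### 4.2 An approximate renewal equation

Let $\mathcal G$ be generated by the noise after time $h$. Since (2) is linear, $E[u(h+\cdot,\cdot)\mid\mathcal G]$ solves (2) for the shifted noise. It therefore has the law of $u$. Jensen's inequality gives
$$\mathcal H(s,b)\le C\mathcal H(t,b)\qquad(s\le t,\ b\ne0).\tag{22}$$

Define the positive operator
$$KF(t,b)=\int_0^t\!\!\iint F\Big(t-\tau,\frac b{zG_\tau(y)}\Big)\,\nu(dz)\,dy\,d\tau.$$
It commutes with $J$, with time integration and with time delays. Since $E\Sigma_g=KH_g$, we obtain from (14), (22) and $\Phi=H(0,\cdot)$ that
$$|\mathcal H_g-K\mathcal H_g|\le C(\Phi+J\mathcal H),\qquad K\mathcal H\le C\mathcal H.\tag{23}$$
These bounds hold for all $t\le T$ and $b\ne0$, first for $H$ and then, by integration, for $\bar H$.

Using $\Phi\le|b|^{-r}$ and (3) with $r=\alpha-1/\ell$, we get $K^j\Phi(t,b)\le C_jb^{-\alpha}\ell^j$. Hence (19), (20) and (22) give
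$$K^j\Phi(t,b)+J\mathcal H(t,b)=o(\mathcal H(t,b)).\tag{24}$$
Iterating (23), we conclude that for every fixed $n$ and $g\in\mathcal C_\phi$,
$$\mathcal H_g(t,b)=K^n\mathcal H_g(t,b)+o(\mathcal H(t,b)).\tag{25}$$

Brownian scaling factorises $K$ as $K_0Q=QK_0$, where
$$K_0F(t,b)=\int_0^t\tau^{d/2}F(t-\tau,b\tau^{d/2})\,d\tau,\qquad QF(t,b)=\iint F\Big(t,\frac b{zG_1(y)}\Big)\,\nu(dz)\,dy.$$
By (12), $Q\mathcal H\asymp\mathcal H$. Hence $K_0\mathcal H\le C\mathcal H$.

**Lemma 10.** *If $n\ge4$, $a>0$ and $|F|\le C\mathcal H$, then*
$$a^\alpha K_0^nF(t,ab)-K_0^nF(t,b)=o(\mathcal H(t,b)).$$

*Proof.* For $n\ge2$, let $\Omega_n(Y)$ be the volume, in the coordinates $x_1,\dots,x_{n-1}$, of the set
$$\Big\{x\in\mathbb R^n:\ \sum x_i=Y,\ \ \sum e^{-x_i}\le1\Big\}.$$
The function $\Omega_n$ is continuous and nondecreasing, and it vanishes for $Y\le n\log n$. Comparison with the simplices $\{x_i\ge\log n\}$ and $\{x_i\ge0\}$ gives $\Omega_n(Y)\sim Y^{n-1}/(n-1)!$.

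These sets are parallel sections of a convex set. By the Brunn–Minkowski inequality, $\Omega_n^{1/(n-1)}$ is concave on $[n\log n,\infty)$, so its right derivative converges at infinity. Thus $\Omega_n$ is locally absolutely continuous and
$$h_n(Y):=n\Omega_n'(Y)\sim nY^{n-2}/(n-2)!\qquad(Y\to\infty).$$

Write $\tilde F(t,b)=b^\alpha F(t,b)$. In $K_0^n$, put $\tau_i=e^{-x_i}$, $S=\sum\tau_i$ and $X=\sum x_i$. Since $\frac d2(1-\alpha)=-1$, we get
$$b^\alpha K_0^nF(t,b)=\int_{S\le t}\tilde F(t-S,be^{-dX/2})\,dx=\int_0^t\frac{dS}S\int_{\mathbb R}\tilde F(t-S,be^{-dX/2})\,h_n(Y)\,dX,$$
where $Y=X+n\log S$. Replacing $b$ by $ab$ changes $h_n(Y)$ into $h_n(Y+c)$, with $c=\frac2d\log a$. So it suffices to show that
$$\int_0^t\frac{dS}S\int\tilde{\mathcal H}(t-S,be^{-dX/2})\,|h_n(Y+c)-h_n(Y)|\,dX=o(\tilde{\mathcal H}(t,b)).$$

Given $\eta>0$, choose $Y_1>|c|$ such that $|h_n(Y+c)-h_n(Y)|\le\eta h_n(Y)$ for $|Y|>Y_1$. We split the integral into three regions.

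1. *$|Y|>Y_1$.* This region contributes at most $\eta\,b^\alpha K_0^n\mathcal H(t,b)\le C\eta\,\tilde{\mathcal H}(t,b)$.

2. *$|Y|\le Y_1$ and $S\le S_0$.* For fixed $S$, the variable $X$ ranges over an interval of length $2Y_1$. On it, $\tilde{\mathcal H}$ varies by at most a factor $C(Y_1)$, by (12), and the kernel difference has integral at most $C(Y_1)$. On the same interval, the kernel of $K_0^{n-1}$ is $h_{n-1}(Y+\log(1/S))$. This tends uniformly to infinity as $S\to0$, because $n\ge4$. So for small $S_0$ the contribution is at most $\eta\,b^\alpha K_0^{n-1}\mathcal H(t,b)\le C\eta\,\tilde{\mathcal H}(t,b)$.

3. *$|Y|\le Y_1$ and $S>S_0$.* Here $X$ is bounded, so the contribution is $o(\tilde{\mathcal H}(t,b))$ by (12) and (20). ∎

### 4.3 Regular variation

Apply (25) and Lemma 10 with $n=4$ and $F=Q^4\mathcal H_g$. For $g\in\mathcal C_\phi$ and $a>0$,
$$a^\alpha\mathcal H_g(t,ab)-\mathcal H_g(t,b)=o(\mathcal H(t,b)).\tag{26}$$
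In particular, $\mathcal H(t,\cdot)$ is regularly varying with index $-\alpha$.

Define measures on $\mathbb R_0$ by $\mu_b(g)=\mathcal H_g(t,b)/\mathcal H(t,b)$. We check that the probability measures $\phi\,d\mu_b$ are tight on $\mathbb R_0$. By Potter's bounds [14, Theorem 1.5.6], there is $b_0$ such that, when $2^jb\ge b_0$, the shell $\{2^j<|x|\le2^{j+1}\}$ has mass at most
$$C\phi(2^j)\,\mathcal H(t,2^jb)/\mathcal H(t,b)\le C2^{-c|j|}.$$
The set $\{|x|\le2b_0/b\}$ has mass $O(b^{-q})/\mathcal H(t,b)\to0$. This proves tightness.

By (26), every subsequential limit of $\mu_b$ is homogeneous. It therefore has density $C_\pm|x|^{-\alpha-1}$ on the two half-lines. It remains to determine the ratio of $C_+$ and $C_-$.

If $\nu((-\infty,0))=0$, then $u\ge0$; see the comparison principle in [7], or [10, Theorem 2.1]. So $C_-=0$.

Otherwise, $\vartheta=m_\alpha^{-1}\int|z|^\alpha\operatorname{sgn}z\,\nu(dz)$ lies in $(-1,1)$. In (25), write $K^n=Q^nK_0^n$ with $n\ge4$, and apply Lemma 10 inside the integral $Q^n$. Dominated convergence is justified by (12). For odd $g\in\mathcal C_\phi$ we obtain, at $(t,b)$,
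$$\mathcal H=c_\alpha^nK_0^n\mathcal H+o(\mathcal H),\qquad\mathcal H_g=(\vartheta c_\alpha)^nK_0^n\mathcal H_g+o(\mathcal H).$$
Hence $\limsup|\mathcal H_g|/\mathcal H\le C_g|\vartheta|^n$ for every $n\ge4$. So $C_+=C_-$.

In both cases, $\phi\,d\mu_b$ converges weakly to $\phi\,d\mu/\mu(\phi)$. As $\mu$ has no atoms and $k_++k_-=1$,
$$P(|u(t,0)|>b)\sim\frac{H(t,b)}{\mu(\phi)},\qquad\Pi(b)\sim\frac{\bar H(t,b)}{\mu(\phi)},\qquad\frac{\bar H_g(t,b)}{\Pi(b)}\to\mu(g).\tag{27}$$
Together with (19), this completes the proof of Theorem 2. It also proves the assertions about $\Pi$ in Proposition 7.

## 5. Proposition 7 in the linear case

Let $g\in C^2_c(\mathbb R_0)$, let $U$ be any box, and put
$$\mathcal D(s,b)=E|A(s,b,U)-EA(s,b,U)|.$$
This is unchanged when $U$ is translated. By (27), it suffices to prove that, uniformly in $U$,
$$\mathcal D(t,b)=o\big(1+|U|\bar H(t,b)\big).\tag{28}$$
Lemma 4 alone loses a power of $\log b$. We recover it by tracing high values back through a fixed number of atoms.

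**Step 1: one step back.** Fix $\eta>0$, $k\ge1$ and $\delta\in(0,1)$. Let
$$\Gamma_0=\{(\tau,y,z):\ \tau\le\delta,\ |y|\le k\sqrt\tau,\ |z|\ge1/k\}.$$
Split $K=K'+K''$, and $W=W'+W''$ in (17), according to whether or not $(\tau,y,z)\in\Gamma_0$. Then $K'1\le C_k\delta^2$ and $|W'|\le C_k\delta^2$.

By stationarity, $E\int|W''|\,dN\le C|U|K''\bar H$. We have $\theta_q>-1$ by (8). So (3), (12) and $K_0\bar H\le C\bar H$ give
$$K''\bar H\le\epsilon_k\bar H+C\delta^{-1}\bar H^\delta,\qquad\bar H^\delta(s,b):=\bar H((s-\delta)_+,b),$$
where $\epsilon_k\to0$ as $k\to\infty$.

The Itô isometry gives
$$E\Big|\int W'\,d\hat N\Big|\le\big(C_k\delta^2|U|K\bar H\big)^{1/2}\le C_k\delta\,(1+|U|\bar H).$$

The compensator is a mixture of occupation functionals of the same kind:
$$\int W'\,d\mathfrak m=\int_{\Gamma_0\cap\{\tau\le t\}}A\Big(t-\tau,\frac b{zG_\tau(y)},U-y\Big)\,\nu(dz)\,dy\,d\tau.$$
Its mean absolute deviation is therefore at most $K'\mathcal D$.

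Combining these bounds with (15), we get $\mathcal D\le K'\mathcal D+\mathcal R$ on $[0,T]\times\mathbb R_0$, where
$$\mathcal R=C_k\delta+C|U|\Big[(\eta+\epsilon_k+C_k\delta)\bar H+C_\eta(\Phi+J\bar H)+\delta^{-1}\bar H^\delta\Big].$$

**Step 2: iteration.** Fix an integer $n>3d/\kappa$. For large $b$ take $\delta=\ell^{-\kappa/6}$, so that $K'1\le1$. Iterate $n$ times with this $\delta$, and use $K'\le K$, (20), (23) and (24). This gives
$$\mathcal D(t,b)\le(K')^n\mathcal D(t,b)+\big[C_n(\eta+\epsilon_k)+o(1)\big]\big(1+|U|\bar H(t,b)\big),$$
where $C_n$ does not depend on $\eta$ or $k$.

**Step 3: the covariance bound.** Let $b'\ne0$. For $|x-x'|\le\ell$, bound the covariance of $g(u(s,x)/b')$ and $g(u(s,x')/b')$ by $CH(s,b')$. For $|x-x'|>\ell$, use (10). Cauchy–Schwarz in time then yields
$$\mathcal D(s,b')^2\le C|U|\big(\ell^d\bar H(s,b')+|b'|^{-p}e^{-\ell^2/16T}\big).$$
By (3), $K$ maps the function $|b'|^{-p}$ to at most a constant multiple of itself. By (19), $e^{-\ell^2/16T}\le\bar H(t,b)$ for large $b$. Hence, at $(t,b)$,
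$$(K')^n\mathcal D\le\big((K')^n1\big)^{1/2}\big(K^n(\mathcal D^2)\big)^{1/2}\le C_{k,n}\,\delta^n\ell^{d/2}\big(|U|\bar H(t,b)\big)^{1/2}.$$
Our choice of $n$ gives $\delta^n\ell^{d/2}\to0$. Letting $b\to\infty$, and then $\eta\to0$ and $k\to\infty$, proves (28). ∎

## 6. Proofs of Theorems 1 and 3

### 6.1 Normalisation

Put $\Lambda(B)=\int_1^B\alpha b^{\alpha-1}\Pi(b)\,db$, which tends to infinity. By Karamata's theorem [14, Proposition 1.5.9a], $\Lambda$ is slowly varying and $B^\alpha\Pi(B)=o(\Lambda(B))$.

Write $B=b_R^{1/\gamma}$. When $\gamma\ge\alpha/2$, the normalisations in both theorems amount to
$$R^d\Pi(B)\to1\quad(\gamma>\alpha/2),\qquad R^dB^{-\alpha}\Lambda(B)\to1\quad(\gamma=\alpha/2).\tag{29}$$
The linear case with $d=2$ falls under $\gamma=\alpha/2$.

In the linear case, regular variation shows that such a $b_R$ exists. By (19) and (27), both $\log(b^\alpha\Pi(b))$ and $\log\Lambda(b)$ are asymptotic to the right side of (19). Taking logarithms in (29) gives (5). Also, by (20) and (27), the functions $\Pi$ and $\Lambda$ at an earlier time are negligible compared with those at a later time. Hence
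$$b_R(t')=o(b_R(t))\qquad(0<t'<t).\tag{30}$$

### 6.2 Convergence of the compensator

Let
$$\Psi(\zeta)=\int(e^{i\zeta z}-1-i\zeta z)\,\nu(dz),\qquad\phi_0(x)=|x|^{p_0}\wedge|x|^{q_1}.$$
Then $|\Psi|\le C\phi_0$. In the linear case write $\psi_t=\psi$.

**Lemma 11.** *For every box $U$ and every $\zeta\in\mathbb R$,*
$$\int_0^t\!\!\int_{RU}\Psi\big(\zeta\sigma(u(s,y))/b_R\big)\,dy\,ds\to|U|\,\psi_t(\zeta)\quad\text{in }L^1.$$
*Moreover,*
$$\limsup_{R\to\infty}R^d\int_0^tE\phi_0\big(\sigma(u(s,0))/b_R\big)\,ds<\infty.\tag{31}$$

*Proof.* **Case $\gamma<\alpha/2$.** Here $\sigma(u)$ is bounded in $L^2$. By dominated convergence,
$$R^d\Psi\big(\zeta\sigma(u(s,0))R^{-d/2}\big)\to-\tfrac12m_2\zeta^2\sigma(u(s,0))^2\quad\text{in }L^1(ds\otimes P).$$
Now apply (11). The bound (31) follows from $\phi_0(x)\le x^2$.

In the other two cases put $g_R(x)=\Psi(\zeta\sigma(Bx)/B^\gamma)$, so that the integrand is $g_R(u/B)$. We have
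$$|g_R(x)|+\phi_0(\sigma(Bx)/B^\gamma)\le C\big(B^{-\gamma q_1}+\phi_0(|x|^\gamma)\big),\tag{32}$$
and $R^dB^{-\gamma q_1}\to0$ by (29).

**Case $\gamma>\alpha/2$.** The functions $g_R$ converge, locally uniformly on $\mathbb R_0$, to $g_\infty(x)=\Psi(\zeta a_{\operatorname{sgn}x}|x|^\gamma)$. By (8), $\phi_0(|x|^\gamma)=o(\phi(x))$ at zero and at infinity. So for each $\eta>0$ there is a complex-valued $g\in C_c^2(\mathbb R_0)$ such that, for large $R$,
$$|g_\infty-g|\le\eta\phi,\qquad|g_R-g|\le\eta\phi+CB^{-\gamma q_1}.$$
Proposition 7 now gives (31), and it gives the limit $|U|\mu(g_\infty)$. The substitution $x\mapsto x^\gamma$ shows that
$$\mu(g_\infty)=\sum_\pm k_\pm\int S_\beta(\zeta a_\pm z)\,\nu(dz)=\psi_t(\zeta).$$

**Case $\gamma=\alpha/2$.** Put $e_\pm(x)=|x|^\alpha1_{0<\pm x\le1}$. Here $\Psi(\zeta)\sim-m_2\zeta^2/2$ at zero. For each $\eta>0$ and large $R$,
$$\Big|g_R+\tfrac12m_2\zeta^2\sum_\pm a_\pm^2e_\pm\Big|\le\eta(e_++e_-)+C_\eta(B^{-\alpha}+\phi).$$
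To see this, take $k$ large and treat separately $|x|\le k/B$, $k/B<|x|\le1/k$ and $|x|>1/k$. The term $B^{-\alpha}+\phi$ is negligible after integration, because
$$R^d\big(B^{-\alpha}+\bar H(t,B)\big)\le CR^d\Pi(B)\to0.$$
So it suffices to prove
$$\int_0^t\!\!\int_{RU}e_\pm(u/B)\,dy\,ds\to|U|k_\pm\quad\text{in }L^1.$$
By (32), this also gives (31).

Choose $0\le g\in C_c^2((1,2))$ with $\int g(x)\,\alpha x^{-\alpha-1}dx=1$. The integral $\int_1^Bg(v/b)\,\alpha b^{\alpha-1}db$ equals $v^\alpha$ for $2\le v\le B$. It vanishes for $v\notin[1,2B]$ and never exceeds $|v|^\alpha$. Hence
$$e_\pm(u/B)=B^{-\alpha}\int_1^Bg(\pm u/b)\,\alpha b^{\alpha-1}db+O\big(B^{-\alpha}+\phi(u/B)\big).$$
Apply Proposition 7 at each level $b$. The main term is $|U|k_\pm R^dB^{-\alpha}\Lambda(B)$, which tends to $|U|k_\pm$. The $L^1$ error is at most
$$B^{-\alpha}\int_1^B\varepsilon(R,b)\,\big(1+R^d\Pi(b)\big)\,\alpha b^{\alpha-1}db.$$
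This tends to zero, because the weight multiplying $\varepsilon$ has bounded total mass and its mass on each bounded interval tends to zero. ∎

### 6.3 Conclusion

**Reduction to step functions.** By stochastic Fubini,
$$F_R(t,f)=\int_0^t\!\!\int(G_{(t-s)/R^2}*f)(y/R)\,\sigma(u(s,y))\,L(ds,dy).$$
For predictable $X$, split according to whether $|X|\le1$, and apply (9) with $r=q_1$ and $r=p_0$. This gives
$$P\Big(\Big|\int X\,dL\Big|>\eta\Big)\le C_\eta\,E\iint\phi_0(X)\,dy\,ds.\tag{33}$$
Take $X=1_{s\le t}\,h_s(y/R)\,\sigma(u)/b_R$ with $h$ deterministic. By (31), for large $R$ the right side is at most
$$C_\eta\sup_s\big(\|h_s\|_{p_0}^{p_0}+\|h_s\|_{q_1}^{q_1}\big).$$
In $L^{p_0}\cap L^{q_1}$, we have $G_\epsilon*f\to f$ and step functions are dense. The claimed limit laws depend continuously on $f$ in this space. We may therefore replace $G_{(t-s)/R^2}*f$ by $f$, and assume that $f$ is a finite linear combination of indicators of disjoint boxes.

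**Several times.** Let $0=t_0<t_1<\dots<t_n$, and let $f_1,\dots,f_n$ be such functions. By linearity in $f$ and the Cramér–Wold theorem, we must identify the limit of $\int X_R\,dL$, where
$$X_R(s,y)=\sigma(u(s,y))\sum_j1_{s\le t_j}\,f_j(y/R)/b_R(t_j).$$
In the linear case, (30), (31) and (33) allow us to replace $1_{s\le t_j}$ by $1_{t_{j-1}<s\le t_j}$.

Lemma 11 then shows that $\iint\Psi(X_R)\,dy\,ds$ converges in probability to a constant $\Theta$. In the linear case,
$$\Theta=\sum_j\int\psi(f_j)\,dx.$$
In the sublinear case,
$$\Theta=\sum_j\int(\psi_{t_j}-\psi_{t_{j-1}})(f_j+\dots+f_n)\,dx.$$
These are the characteristic exponents of the limits in Theorems 1 and 3.

**Characteristic functions.** We finish with the classical exponential martingale argument [13, Ch. VIII]. Put
$$I_s=\int_0^s\!\!\int X_R\,dL,\qquad \Theta_s=\int_0^s\!\!\int\Psi(X_R)\,dy\,ds'.$$
By Itô's formula, $e^{iI_s-\Theta_s}$ is a local martingale. Let $\tau$ be the first time at which the continuous process $\operatorname{Re}\Theta_s$ reaches $\operatorname{Re}\Theta-1$, capped at $t_n$. Since $\operatorname{Re}\Theta_s$ is nonincreasing, $P(\tau<t_n)\to0$.

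The stopped process is bounded by $e^{1-\operatorname{Re}\Theta}$. Therefore
$$1=Ee^{iI_\tau-\Theta_\tau}=e^{-\Theta}\,Ee^{iI_{t_n}}+o(1).$$
So $Ee^{iI_{t_n}}\to e^\Theta$, which proves Theorems 1 and 3. ∎
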